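\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}
\def\CO{\mathcal{O}}
\def\hG{\widehat{G}}
\def\hP{\widehat{P}}
\def\LG{{}^LG}
\def\fg{\mathfrak{g}}
\def\hg{\widehat{\mathfrak{g}}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fc{\mathfrak{c}}
\def\fn{\mathfrak{n}}
\def\lgl{\mathfrak{gl}}
\def\lsl{\mathfrak{sl}}
\def\lso{\mathfrak{so}}
\def\lsp{\mathfrak{sp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
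\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singularities of moduli of Langlands parameters]{Seminormal and Du Bois moduli of Langlands parameters\\ for quasi-split reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quasi-split reductive groups over a non-archimedean local field whose moduli stack of complex Langlands parameters is \emph{seminormal}, and all those for which it is \emph{Du Bois}, or equivalently semi-log canonical. For $\GL_n$ the stack is always seminormal, and it is Du Bois exactly when $n\le 5$. It is seminormal for $\Sp_6$, but not for $\SO_7$, $\mathrm U_6$ or any exceptional group.

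Both classifications come from local criteria. The stack is Du Bois at a semisimple parameter if and only if the Vogan variety is spherical, if and only if the moduli spaces attached to parabolic subgroups have the expected dimension there. Seminormality is equivalent to the simplicity of the poles of certain adjoint L-functions. As an application, the generic fibres of local Galois deformation rings for $\GL_n$ are seminormal when $\ell\ne p$, as are those of Kisin's potentially semistable deformation rings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview and main results}
Let $G$ be a quasi-split connected reductive group over a non-archimedean local field $F$. Its complex Langlands parameters $(\rho,N)$ are the points of a scheme $Z_G$. The quotient stack $X_G=[Z_G/\hG]$ is the spectral side of the categorical local Langlands correspondence \cite{Zhu,FS,Hel,BCHN1}, and it governs the generic fibres of local Galois deformation rings \cite{Kis,BG}. The scheme $Z_G$ is a reduced local complete intersection of dimension $\dim\hG$ \cite{BG,DHKM,Zhu,FS}. Unless $G$ is a torus it is not normal, because components with different generic monodromy meet.

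For a reducible variety the natural replacements for normality and for rational singularities are \emph{seminormality} and \emph{Du Bois singularities}. The first says that a function on complex points is regular as soon as its pullback to the normalization is regular. The second is stronger, and says that the structure sheaf satisfies cohomological descent along smooth proper hypercovers. Both are local for the smooth topology, so they hold for $X_G$ exactly when they hold for $Z_G$.

\begin{problem}\label{prob}
For which groups $G$ is $X_G$ seminormal? For which is it Du Bois?
\end{problem}

A second question turns out to be related. Each parabolic subgroup $P$ of $\LG$ has its own scheme of parameters $Z_P$, of expected dimension $\dim\hP$. The actual dimension can be larger, which is the reason why spectral parabolic induction needs derived algebraic geometry \cite{Hel,BCHN1,Zhu}.

We solve Problem \ref{prob} for all $G$ and all $F$.

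\begin{thm}\label{thm:global}
Let $G$ be a quasi-split connected reductive group over $F$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $X_G$ is Du Bois;
\item $X_G$ is semi-log canonical;
\item $\dim Z_P=\dim\hP$ for every parabolic subgroup $P$ of $\LG$;
\item every simple factor of $G$ has one of the types
\[ {}^1A_n\ (n\le4),\qquad {}^2A_n\ (n\le 4),\qquad C_2 .\]
\end{enumerate}
\item $X_G$ is seminormal if and only if every simple factor of $G$ has one of the types
\[ {}^1A_n\ (n\ge1),\qquad {}^2A_n\ (n\le 4),\qquad C_2,\qquad C_3,\qquad {}^2D_4 .\]
In that case its only singularities in codimension one are nodes.
\end{enumerate}
\end{thm}

The types are those of $G$, not of $\hG$. Thus $X_G$ is seminormal for $\Sp_6$ and not for $\SO_7$. It is seminormal for the non-split quasi-split forms of $\SO_8$ and not for the split one.

\begin{cor}\label{cor:def}
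Let $\bar\rho$ be a continuous $n$-dimensional representation of $\mathrm{Gal}(F^{\mathrm{sep}}/F)$ over a finite field of characteristic $\ell$. If $\ell\ne p$, let $R$ be its framed deformation ring. If $F$ is a finite extension of $\QQ_\ell$, let $R$ be a potentially semistable framed deformation ring of fixed inertial and Hodge type, as in \cite{Kis}. Then $R[1/\ell]$ is seminormal.
\end{cor}

\subsection{Strategy and further technical results}
Theorem \ref{thm:global} is deduced from two local criteria, valid for every $G$. For a semisimple parameter $\lambda:W_F\to\LG$ put
\[
H_\lambda=Z_{\hG}(\lambda)^\circ,\qquad V_\lambda=\{N\in\hg:\ \Ad\lambda(w)N=\|w\|N\text{ for all }w\in W_F\}.
\]
The $H_\lambda$-module $V_\lambda$ is the \emph{Vogan variety} of $\lambda$ \cite{Vog}. It is called \emph{spherical} if a Borel subgroup of $H_\lambda$ has an open orbit on it.

\begin{thm}[Du Bois criterion]\label{thm:DB}
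For a semisimple parameter $\lambda$ the following are equivalent:
\begin{enumerate}[(i)]
\item $Z_G$ is Du Bois at $(\lambda,0)$;
\item $Z_G$ is semi-log canonical at $(\lambda,0)$;
\item $V_\lambda$ is spherical;
\item $Z_P$ has dimension $\dim\hP$ at $(\lambda,0)$ for every parabolic subgroup $P\supset\lambda(W_F)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:GL}
For $G=\GL_n$, the scheme $Z_G$ fails to be Du Bois at $(\lambda,0)$ if and only if there is an irreducible representation $\sigma$ of $W_F$ such that the multiplicities $d_i$ of $\sigma\otimes\|\cdot\|^i$ in $\lambda$ satisfy, entry by entry,
\[(d_1,d_2,d_3)\ge(2,3,2)\qquad\text{or}\qquad(d_1,d_2,d_3,d_4)\ge(1,2,2,1).\]
\end{cor}

For $N\in V_\lambda$ let $T_N$ be a maximal torus of the stabilizer of $N$ in $H_\lambda$. Each $x\in\Lie T_N$ gives a parameter $(\|\cdot\|^x\lambda,N)$, where $\|w\|^x=\exp(x\log\|w\|)$.

\begin{thm}[Seminormality criterion]\label{thm:SN}
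For a semisimple parameter $\lambda$ and $N_0\in V_\lambda$ the following are equivalent:
\begin{enumerate}[(i)]
\item $Z_G$ is seminormal at $(\lambda,N_0)$;
\item for every $N\in V_\lambda$ with $N_0\in\overline{H_\lambda N}$, the weights of $T_N$ on $V_\lambda/[\Lie H_\lambda,N]$, listed with multiplicity, are pairwise non-proportional;
\item for every such $N$, the polar divisor of $x\mapsto L\big(1,\Ad(\|\cdot\|^x\lambda,N)\big)$ is reduced near $0\in\Lie T_N$.
\end{enumerate}
\end{thm}

Both proofs begin by replacing $\hG$ with a centralizer. This produces a graded reductive Lie algebra $\fg=\bigoplus\fg_i$ such that, up to a smooth factor, $Z_G$ is formally isomorphic to
\[S=\{(x,v)\in\fg_0\times\fg_1:[x,v]=0\}.\]
The jet schemes of $S$ have the same shape, with $\CC$ replaced by $\CC[t]/t^{m+1}$. Their dimensions therefore detect whether the jet group of $H_\lambda$ has finitely many orbits on the jets of $V_\lambda$. This finiteness always holds for $m=0$, and it holds for all $m$ exactly when $V_\lambda$ is spherical. Musta\c t\u a's formula for the log canonical threshold then gives Theorem \ref{thm:DB}.

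For Theorem \ref{thm:SN} we compute, over each orbit in $\fg_1$, the scheme-theoretic intersection of the corresponding component of $S$ with all the others (Proposition \ref{prop:conormal}). It is a divisor, given by the denominator of the adjoint L-function, and seminormality amounts to its being reduced.

\begin{remark}
All our results are in characteristic zero. When $V_\lambda$ is not spherical, we do not determine at which points $(\lambda,N)$ with $N\ne0$ the scheme $Z_G$ is Du Bois.
\end{remark}

\subsection{Relation to other work}

\subsubsection{Relation to earlier work on moduli of parameters}
The smooth points of $Z_G$ are those at which the adjoint L-function is regular at $s=1$; see \cite{BG} and \cite[\S 6]{DHKM2}. Explicit local equations for $\GL_2$ are in \cite{Sho}, and the singularities of certain individual components are studied in \cite{Fun,FSh}. We know of no earlier answer to Problem \ref{prob}, proved or conjectured, beyond what can be read off from explicit equations in low rank.

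That the moduli space for a Borel subgroup of $\GL_n$ has excess dimension once $n\ge6$ is observed in \cite{Hel}; see also \cite{BCHN1}. The Dynkin types in Theorem \ref{thm:global}(1) are those for which, by Kashin's theorem \cite{Kas}, a Borel subgroup has finitely many orbits on its nilradical. So the equivalence of (c) and (d) is close to known results. The new point is that these conditions control the singularities of $X_G$ itself.

Passing to a centralizer to simplify $Z_G$ is a technique of \cite[\S3]{DHKM}; in characteristic zero, \cite[\S4.1]{HSX} uses it to reduce to unipotent parameters. The link between formal neighbourhoods in $X_G$ and Vogan varieties appears in \cite{BCHN2}. Proposition \ref{prop:model} is a variant of these results, which we prove directly because we also need it for parabolic subgroups.

\subsubsection{Relation to jet schemes and spherical varieties}
Dimension counts on jet schemes were used to prove that quiver moment maps have rational singularities by Budur \cite{Bud}, building on \cite{CB} and motivated by \cite{AA}. The characterization of spherical homogeneous spaces by orbits on formal loops is due to Luna--Vust \cite{LV} and Gaitsgory--Nadler \cite{GN}. Theorem \ref{thm:jets} combines these two circles of ideas. The list of spherical modules of type $A$ behind Corollary \ref{cor:GL} is a special case of the classification in \cite{BR}.

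\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the facts that we need about singularities and graded Lie algebras. Section \ref{sec:red} constructs the local model. Sections \ref{sec:jets} and \ref{sec:codim} decide when this model is Du Bois and when it is seminormal. The results stated above are proved in Section \ref{sec:main}. The verifications that depend on the Dynkin type are in Appendix \ref{app}.

\subsection{Notation and conventions}
The residue field of $F$ has characteristic $p$ and $q$ elements. We write $W_F\supset I_F$ for the Weil and inertia groups and $\Phi\in W_F$ for an arithmetic Frobenius element. The norm is $\|w\|=q^{\deg w}$, with $\deg\Phi=1$. We use the finite form $\LG=\hG\rtimes\Gamma$ of the complex L-group, and put $\hg=\Lie\hG$.

A \emph{parameter} is a pair $(\rho,N)$, where $\rho:W_F\to\LG$ is a homomorphism over $\Gamma$ that is trivial on an open subgroup of $I_F$, and $N\in\hg$ satisfies $\Ad\rho(w)N=\|w\|N$. The same definition over $\CC$-algebras gives the scheme $Z_G$, which is locally of finite type. A \emph{semisimple parameter} is such a homomorphism $\lambda$ with $\lambda(\Phi)$ semisimple.

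For a cocharacter $\mu$ of $\hG$, let $P(\mu)$ be the group of $g\in\LG$ for which $\lim_{t\to0}\mu(t)g\mu(t)^{-1}$ exists. A \emph{parabolic subgroup} of $\LG$ is a group $P=P(\mu)$ that surjects onto $\Gamma$. We put $\hP=P\cap\hG$. The closed subscheme $Z_P\subset Z_G$ is defined by the conditions that $\rho$ takes values in $P$ and $N\in\Lie\hP$.

The adjoint group of $G$ is a product of Weil restrictions of absolutely simple groups, which we call the \emph{simple factors} of $G$. Such a factor has type ${}^gX_n$ if its Dynkin diagram is $X_n$ and the Galois group of its field of definition acts on the diagram through a group of order $g$. We identify $B_2=C_2$ and $D_3=A_3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Du Bois singularities and jet schemes}
For a $\CC$-scheme $Z$ of finite type, $J_mZ$ denotes the scheme of $\CC[t]/t^{m+1}$-valued points of $Z$. Its fibre $(J_mZ)_z$ over a closed point $z$ depends only on the completed local ring $\widehat\CO_{Z,z}$.

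\begin{thm}\label{thm:known}
Let $Z$ be a reduced local complete intersection of pure dimension $d$ over $\CC$.
\begin{enumerate}
\item $Z$ is Du Bois if and only if it is semi-log canonical. In that case it is seminormal.
\item $Z$ is Du Bois if and only if $\dim J_mZ=(m+1)d$ for all $m\ge0$.
\item $Z$ is Du Bois near a closed point $z$ if and only if $\dim (J_mZ)_z\le(m+1)d$ for all $m\ge0$. In particular this property depends only on $\widehat\CO_{Z,z}$.
\end{enumerate}
\end{thm}

\begin{proof}[References]
Du Bois schemes are seminormal \cite{Sai}. For the equivalence in (1), valid for all reduced Gorenstein schemes, see \cite{Doh,KSS}. Embed $Z$ locally in a smooth variety $Y$, with codimension $c$. Then $Z$ is Du Bois if and only if the log canonical threshold $\mathrm{lct}(Y,Z)$ equals $c$ \cite{MP,CDMO}. By \cite{Mus} we have $\mathrm{lct}(Y,Z)=\dim Y-\sup_m\dim J_mZ/(m+1)$, and the threshold at $z$ is given by the same formula with $(J_mZ)_z$. This gives (2) and (3).
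\end{proof}

\subsection{Seminormality}\label{ss:sn}
We use the following facts about reduced excellent rings \cite{Tra,GT}.
\begin{enumerate}[(S1)]
\item Seminormality ascends and descends along faithfully flat homomorphisms with geometrically regular fibres. This covers completion of a local ring, adjunction of power series variables, and extension of the ground field of a variety in characteristic zero.
\item The seminormal locus is open. A Cohen--Macaulay ring is seminormal if and only if its localizations at primes of height one are.
\item The conductor of a seminormal ring is a radical ideal of its normalization.
\end{enumerate}

\begin{lemma}\label{lem:node}
Let $R$ be the local ring of a reduced local complete intersection over $\CC$ at a point of codimension one. Let $I$ be a minimal prime of $R$ such that $R/I$ is a discrete valuation ring. Then $R$ is seminormal if and only if $I/I^2$ has length at most one. In that case $R$ is regular or a node.
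\end{lemma}

\begin{proof}
Length zero means that $I=0$, and then $R$ is regular. So assume $I\neq0$. Let $\fm$ be the maximal ideal and $k$ the residue field. The normalization is $\bar R=R/I\times R'$ with $R'\ne0$.

Suppose that $R$ is seminormal. The conductor is $\fm$-primary, so by (S3) it equals both $\fm$ and the Jacobson radical of $\bar R$. As $R$ is Gorenstein, the colength of the conductor in $\bar R$ is twice its colength in $R$. Hence $\bar R/\fm$ has length two. So $R'$ is a discrete valuation ring with residue field $k$, and $I=0\times\fm_{R'}$. Thus $I/I^2$ has length one.

Conversely, suppose that $I/I^2$ has length one. Then $I=(\xi)$ and $\fm=(t,\xi)$ for some $\xi,t$, and $t\xi=a\xi^2$ for some $a\in R$. After replacing $t$ by $t-a\xi$ we have $t\xi=0$. We obtain a surjection $k[[t,\xi]]/(t\xi)\to\widehat R$. Its kernel lies in $(\xi)$, since $R/I$ has dimension one. Every nonzero ideal inside $(\xi)$ contains a power of $\xi$, whereas $\xi$ is not nilpotent in $R$. So the surjection is an isomorphism, and $R$ is a node. It is seminormal by (S1).
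\end{proof}

\subsection{Isotropy schemes and graded Lie algebras}\label{ss:graded}
Let a connected linear algebraic group $H$, with Lie algebra $\fh$, act linearly on a vector space $V$. The \emph{isotropy scheme} is
\[S(H,V)=\{(x,v)\in\fh\times V:\ x\cdot v=0\},\]
with the scheme structure given by these $\dim V$ equations. It is stable under $H$, and under scaling $x$ and $v$ separately.

\begin{lemma}\label{lem:dim}
We have $\dim S(H,V)\ge\dim H$, with equality if and only if $H$ has finitely many orbits on $V$. In that case $S(H,V)$ is a complete intersection of pure dimension $\dim H$.
\end{lemma}

\begin{proof}
Let $V_k$ be the locally closed union of the orbits of dimension $k$. If it is not empty, its preimage in $S(H,V)$ has dimension $\dim V_k+\dim H-k$. Moreover $\dim V_k\ge k$, with equality exactly when $V_k$ is a finite union of orbits. The last assertion follows by counting equations.
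\end{proof}

By a \emph{graded reductive Lie algebra} we mean the Lie algebra $\fg$ of a connected reductive group, with a grading $\fg=\bigoplus_{i\in\ZZ}\fg_i$ for which the centre has degree zero. There is then an element $\delta\in[\fg,\fg]$ such that $\ad\delta$ acts on $\fg_i$ as $i$. In this situation we always write
\[\fh=\fg_0,\qquad V=\fg_1,\qquad S=S(H,V),\]
where $H$ is the Levi subgroup with Lie algebra $\fh$. A positive multiple of $\delta$ defines a central cocharacter of $H$ that acts on $V$ by homotheties. The group $H$ has finitely many orbits on $V$, and every nonzero $N\in V$ belongs to an $\lsl_2$-triple $(N,h,f)$ with $h\in\fg_0$ and $f\in\fg_{-1}$ \cite{Vin1}. In particular $S$ is a complete intersection. It is reduced, as we check in Lemma \ref{lem:weights}.

\begin{definition}\label{def:props}
We call $\fg$ \emph{spherical} if $V$ is a spherical $H$-module. We call $N\in V$ \emph{nodal} if the weights on $V/[\fh,N]$ of a maximal torus of the stabilizer $H_N$, listed with multiplicity, are pairwise non-proportional. We call $\fg$ \emph{nodal} if every $N\in V$ is nodal.
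\end{definition}

The module $V$ is spherical if and only if $\CC[V]$ is multiplicity free \cite{VK}, and if and only if a Borel subgroup of $H$ has finitely many orbits on $V$ \cite{Bri,Vin2}.

\section{Reduction to graded Lie algebras}\label{sec:red}

\subsection{The graded Lie algebra of a parameter}\label{ss:glambda}
Let $\lambda$ be a semisimple parameter. Put
\[\fg_{\lambda,i}=\{Y\in\hg:\Ad\lambda(w)Y=\|w\|^iY\text{ for all }w\in W_F\},\qquad \fg_\lambda=\bigoplus_{i\in\ZZ}\fg_{\lambda,i}.\]
Thus $\fg_{\lambda,0}=\Lie H_\lambda$ and $\fg_{\lambda,1}=V_\lambda$.

\begin{lemma}\label{lem:A}
There is a linearly reductive subgroup $A\subset\LG$, surjecting onto $\Gamma$, with $\fg_\lambda=\hg^A$. Moreover $\fg_\lambda$ is a graded reductive Lie algebra.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\LG\times\Gm$ be the Zariski closure of the image of $(\lambda,\|\cdot\|)$. The semisimple element $(\lambda(\Phi),q)$ generates a subgroup of finite index in that image, so $\Lambda^\circ$ is a torus. Let $A$ be the kernel of $\Lambda\to\Gm$. As $\Lambda^\circ$ surjects onto $\Gm$, we have $\Lambda=A\Lambda^\circ$, so $A$ surjects onto $\Gamma$. The group $\Lambda/A=\Gm$ acts on the reductive group $(\hG^A)^\circ$, and the weight spaces of this action on $\hg^A$ are the $\fg_{\lambda,i}$. Being connected, $\Gm$ acts trivially on the centre.
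\end{proof}

\subsection{The local model}
Let $P$ be a parabolic subgroup of $\LG$ containing $\lambda(W_F)$; we allow $P=\LG$. Put $H_P=(\hP\cap H_\lambda)^\circ$ and $V_P=V_\lambda\cap\Lie\hP$.

\begin{prop}\label{prop:model}
Let $N\in V_P$ and $e=\dim\hP-\dim H_P$. The completed local ring of $Z_P$ at $(\lambda,N)$ is isomorphic to that of $S(H_P,V_P)\times\mathbb A^e$ at $((0,N),0)$.
\end{prop}

\begin{proof}
Write $\fl=\Lie\hP$, a semisimple $W_F$-module through $\lambda$. Its invariants are $\fh_P=\Lie H_P$. Let $\fc$ be the $W_F$-stable complement, of dimension $e$. We consider cocycles that vanish on an open subgroup of $I_F$. Finite groups have no higher cohomology with complex coefficients, so $H^1(W_F,\fl)=\fl^{I_F}/(\Phi-1)\fl^{I_F}\cong\fh_P$. Hence the map
\begin{equation}\label{eq:tangent}
\fc\oplus\fh_P\to Z^1(W_F,\fl),\qquad (y,x)\mapsto\big(w\mapsto y-\Ad\lambda(w)y+\deg(w)x\big)
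\end{equation}
is bijective.

Let $(R,\fm)$ be a local Artin $\CC$-algebra with residue field $\CC$. Each $(y,x)\in(\fc\oplus\fh_P)\otimes\fm$ gives a lift of $\lambda$ to $P(R)$, namely
\[\rho_{y,x}(w)=\exp(y)\exp(\deg(w)x)\,\lambda(w)\exp(-y).\]
Every lift has this form for a unique $(y,x)$. We prove this by induction on the length of $R$. Let $J\subset\fm$ be a nonzero ideal with $\fm J=0$, and let $(\bar y,\bar x)$ be a pair over $R/J$. Its lifts to $R$ form a torsor under $(\fc\oplus\fh_P)\otimes J$. The lifts of $\rho_{\bar y,\bar x}$ form a torsor under $Z^1(W_F,\fl)\otimes J$. The map between these torsors is equivariant for \eqref{eq:tangent}, hence bijective.

Now write a lift of $N$ as $\Ad(\exp y)v$, with $v\in\fl\otimes R$. It forms a parameter together with $\rho_{y,x}$ if and only if
\[v\in\fl^{I_F}\otimes R\qquad\text{and}\qquad\big(e^{\ad x}\Ad\lambda(\Phi)-q\big)v=0 .\]
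The operator in brackets preserves the decomposition of $\fl^{I_F}\otimes R$ according to the eigenvalues of $\lambda(\Phi)$. It is invertible on the summands for eigenvalues other than $q$. On the remaining summand $V_P\otimes R$ it equals $q(e^{\ad x}-1)$, which is an invertible operator times $\ad x$. So the conditions say that $v\in V_P\otimes R$ and $[x,v]=0$. The two completed local rings therefore pro-represent the same functor.
\end{proof}

\subsection{Specialization to semisimple parameters}
The connected group $\hP\times\Gm$ acts on $Z_P$, by conjugation and by scaling $N$.

\begin{lemma}\label{lem:spec}
Every nonempty closed subset of $Z_P$ that is stable under $\hP\times\Gm$ contains a point $(\lambda,0)$ with $\lambda$ semisimple.
\end{lemma}

\begin{proof}
Write $P=P(\mu)$. By scaling, and by taking a limit under $\mu$, we find a point $(\rho,0)$ of the subset such that $\rho$ centralizes $\mu$. Let $u$ be the unipotent part of $\rho(\Phi)$. A power of $\rho(\Phi)$ centralizes $\rho(W_F)$, hence so does $u$. Therefore $\lambda(w)=\rho(w)u^{-\deg w}$ is a semisimple parameter. The element $u$ lies in the common centralizer of $\lambda$ and $\mu$ in $\hG$, which is a reductive subgroup of $\hP$. The closure of its conjugacy class in that group contains $1$. Hence the subset contains $(\lambda,0)$.
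\end{proof}

\section{Jets and sphericity}\label{sec:jets}

\begin{thm}\label{thm:jets}
For a graded reductive Lie algebra $\fg$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\dim J_mS=(m+1)\dim S$ for all $m$;
\item $J_mH$ has finitely many orbits on $J_mV$ for all $m$;
\item $\fg$ is spherical.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Leftrightarrow$ (ii). The connected group $J_mH$ has Lie algebra $\fh\otimes\CC[t]/t^{m+1}$ and acts linearly on $J_mV=V\otimes\CC[t]/t^{m+1}$. Hence
\[J_mS=S(J_mH,J_mV).\]
Since $\dim J_mH=(m+1)\dim H=(m+1)\dim S$, the equivalence is Lemma \ref{lem:dim}.

(iii) $\Rightarrow$ (ii). Let $\CO=\CC[[t]]$ and $K=\CC((t))$. If $Y$ is a spherical homogeneous space for $H$, then $H(\CO)$ has only countably many orbits on $Y(K)$; see \cite{LV} and \cite[\S3]{GN}. We apply this to the open orbit $Y\subset V$. For $\gamma\in V(\CO)$, the set $\gamma+t^{m+1}V$ is Zariski dense in $V\otimes K$, so it meets $Y(K)$. Thus $V(\CO)\cap Y(K)$ surjects onto $J_mV$, and $J_mH$ has countably many orbits on $J_mV$. An irreducible complex variety is not a countable union of subvarieties of smaller dimension. So every irreducible stable subvariety of $J_mV$ contains a dense orbit, and noetherian induction shows that the number of orbits is finite.

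(ii) $\Rightarrow$ (iii). Suppose that $V$ is not spherical, so that $\CC[V]$ is not multiplicity free. Then there are an irreducible $H$-module $M$ and linearly independent equivariant polynomial maps $F_1,F_2:V\to M$. Fix a Borel pair of $H$. Let $m_0\in M$ be a lowest weight vector, and let $f_i(v)$ be the coefficient of $m_0$ in the weight decomposition of $F_i(v)$. The polynomials $f_1,f_2$ are linearly independent, because the image of a nonzero equivariant map spans $M$.

Choose a strictly dominant cocharacter $\mu$ of $H$ whose weights on $V$ are non-negative. This is possible, because we can add a large multiple of the central cocharacter of \S\ref{ss:graded}. Let $a$ be the $\mu$-weight of $m_0$. All other weights of $\mu$ on $M$ are larger. For $v\in V$ put $\gamma_v=\mu(t)v\in V(\CO)$. Then
\begin{equation}\label{eq:arc}
F_i(\gamma_v)=\mu(t)F_i(v)\equiv t^af_i(v)\,m_0\pmod{t^{a+1}} .
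\end{equation}
The left side lies in $M(\CO)$, so $a\ge0$. To a jet $\gamma\in J_aV$ attach the subspace
\[\kappa(\gamma)=\{(c_1,c_2)\in\CC^2:\ c_1F_1(\gamma)+c_2F_2(\gamma)=0\text{ in }J_aM\}.\]
It depends only on the $J_aH$-orbit of $\gamma$. By \eqref{eq:arc}, if $f_2(v)\ne0$ then $\kappa(\gamma_v)$ is the line through $(1,-f_1(v)/f_2(v))$. The rational function $f_1/f_2$ is not constant, so infinitely many lines occur. Hence $J_aH$ has infinitely many orbits on $J_aV$.
\end{proof}

\section{Singularities in codimension one}\label{sec:codim}

Throughout this section $\fg$ is a graded reductive Lie algebra.

\subsection{The intersection of a component with the others}
Let $O\subset V$ be an orbit, and let $U=V\setminus(\overline O\setminus O)$, an open set in which $O$ is closed. Let $S_U$ and $\Sigma_O$ be the scheme-theoretic preimages of $U$ and $O$ in $S$. Then $\Sigma_O$ is the kernel of the surjection of vector bundles $\fh\times O\to TO$. For $N\in O$ with stabilizer $H_N$ and $\fh_N=\Lie H_N$, we thus have
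\[\Sigma_O=H\times^{H_N}\fh_N .\]
This is smooth and irreducible of dimension $\dim H$. The $\Sigma_O$ partition $S$, so their closures are the irreducible components of $S$. Define a regular function $D$ on $\Sigma_O$ by
\[D(x,v)=\det\big(\ad x\mid V/[\fh,v]\big),\]
and let $D_N$ be its restriction to the fibre $\fh_N$.

\begin{prop}\label{prop:conormal}
Let $I$ be the ideal sheaf of $\Sigma_O$ in $S_U$. Locally on $\Sigma_O$, the sheaf $I/I^2$ is the cokernel of a square matrix with determinant $\pm D$. Moreover, the annihilator of $I$ restricts on $\Sigma_O$ to the ideal generated by $D$.
\end{prop}

\begin{proof}
Near a point of $O$ choose regular functions $y_1,\dots,y_k,\xi_1,\dots,\xi_c$ on $U$ whose differentials form a basis of the cotangent bundle, such that the $\xi_j$ generate the ideal of $O$. Write the vector field $v\mapsto[x,v]$ as
\[\sum_ia_i\,\partial/\partial y_i+\sum_jb_j\,\partial/\partial\xi_j ,\]
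where $a_i,b_j$ are functions of $(x,v)$ that are linear in $x$. They generate the ideal of $S$. The vector field is tangent to $O$, so $b_j=\sum_lb_{jl}\xi_l$ for some functions $b_{jl}$. At a point $(x,v)$ of $\Sigma_O$, the matrix $(b_{jl})$ is the linearization of the vector field on the normal space $V/[\fh,v]$. Its determinant is therefore $D(x,v)$.

For $v\in O$ the linear forms $a_i(\cdot,v)$ are independent, because $\fh\to T_vO$ is onto. So the $a_i$ and $\xi_j$ have independent differentials along $\Sigma_O$. Near $\Sigma_O$, the equations $a_i=0$ thus define a smooth variety $Y$ of dimension $\dim H+c$. In $Y$, the regular sequence $(\xi_j)$ defines $\Sigma_O$, and the sequence $(b_j)$ defines $S$. It follows that $I/I^2$ is the cokernel of $(b_{jl})$.

Since $\dim S=\dim H$, the sequence $(b_j)$ is regular as well. The lemma of Northcott and Wiebe \cite[\S2.3]{BH} states that in this situation $(b_1,\dots,b_c):(\xi_1,\dots,\xi_c)=(b_1,\dots,b_c,\det(b_{jl}))$. This is the last assertion.
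\end{proof}

\subsection{Normal weights}

\begin{lemma}\label{lem:weights}
Let $N\in V$, and let $\chi_1,\dots,\chi_c$ be the weights of a maximal torus of $H_N$ on $V/[\fh,N]$.
\begin{enumerate}
\item All $\chi_i$ are nonzero, and $D_N\ne0$. The scheme $S$ is reduced.
\item The polynomial $D_N$ is square-free if and only if $N$ is nodal.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a triple $(N,h,f)$ as in \S\ref{ss:graded}, with $h=f=0$ if $N=0$. Then $\fh_N=\fr\oplus\fn$, where the reductive algebra $\fr$ is the centralizer of the triple in $\fh$, and $\ad h$ has positive eigenvalues on $\fn$. We may take the maximal torus to have as Lie algebra a Cartan subalgebra $\ft$ of $\fr$. The element $h$ acts on $V/[\fh,N]$. The algebra $\fr$ preserves its eigenspaces, and $\fn$ raises its eigenvalues. Hence $D_N$ is the pullback of an invariant polynomial $D_\fr$ on $\fr$, and $D_\fr|_\ft=\prod_i\chi_i$.

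The element $\varepsilon=\delta-h/2$ commutes with the triple and is central in $\fr$. The eigenvalues of $h$ on the cokernel of $\ad N$ are non-positive. Hence
\begin{equation}\label{eq:pos}
\chi_i(\varepsilon)\ge1\quad\text{for all }i.
\end{equation}
In particular $\chi_i\ne0$ and $D_N\ne0$. By Proposition \ref{prop:conormal} and Nakayama's lemma, $I$ vanishes at the generic point of $\Sigma_O$. So $S$ is generically reduced. It is Cohen--Macaulay, hence reduced. This proves (1).

Suppose that $D_\fr$ has a repeated irreducible factor. This factor is invariant, since the adjoint group of $\fr$ is connected and has no nontrivial characters. Its restriction to $\ft$ is then not constant, so two of the $\chi_i$ are proportional.

Conversely, suppose that $D_\fr$ is square-free. Let $\ft^{\mathrm{reg}}$ be the complement of the root hyperplanes of $\fr$, and $R_0$ the adjoint group of $\fr$. The action map $R_0\times\ft^{\mathrm{reg}}\to\fr$ is smooth, so $\prod\chi_i$ defines a reduced divisor in $\ft^{\mathrm{reg}}$. The roots of $\fr$ vanish on $\varepsilon$. By \eqref{eq:pos}, no $\chi_i$ is proportional to a root, so each $\ker\chi_i$ meets $\ft^{\mathrm{reg}}$. Hence no two $\chi_i$ are proportional.
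\end{proof}

Because $S$ is reduced, the last assertion of Proposition \ref{prop:conormal} says that $\Sigma_O$ meets the union of the other components exactly in the divisor of $D$, multiplicities included. Because the weights are nonzero, $\fg$ is nodal if and only if each of its simple ideals is. The same is clearly true of sphericity.

\begin{thm}\label{thm:nodal}
Let $N_0\in V$. Then $S$ is seminormal at $(0,N_0)$ if and only if every $N\in V$ with $N_0\in\overline{HN}$ is nodal. In particular $S$ is seminormal if and only if $\fg$ is nodal.
\end{thm}

\begin{proof}
A point $\eta$ of codimension one in $S$ is a point of codimension one in a unique $\Sigma_O$. By Proposition \ref{prop:conormal}, the length of $I/I^2$ at $\eta$ is the order of vanishing of $D$ at $\eta$. By Lemma \ref{lem:node}, $S$ fails to be seminormal at $\eta$ exactly when this order is at least two.

Let $E_O\subset\Sigma_O$ be the union of the multiple components of the divisor of $D$. By (S2), the non-seminormal locus of $S$ is $\bigcup_O\overline{E_O}$. By Lemma \ref{lem:weights}(2), $E_O$ is empty exactly when the elements of $O$ are nodal. If $E_O$ is not empty, then it is stable under $H$ and under scaling $x$, so
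\[\{0\}\times\overline O\subset\overline{E_O}\subset\fh\times\overline O .\]
Thus $(0,N_0)\in\overline{E_O}$ if and only if $N_0\in\overline O$.
\end{proof}

\begin{cor}\label{cor:sphnodal}
A spherical graded reductive Lie algebra is nodal.
\end{cor}

\begin{proof}
By Theorems \ref{thm:jets} and \ref{thm:known}, $S$ is Du Bois, hence seminormal.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The local criteria}

\begin{proof}[Proof of Theorem \ref{thm:DB}]
Conditions (i) and (ii) are equivalent by Theorem \ref{thm:known}(1). Put $S=S(H_\lambda,V_\lambda)$. By Proposition \ref{prop:model} and Theorem \ref{thm:known}(3), condition (i) holds if and only if $S\times\mathbb A^e$ is Du Bois at the origin. This scheme is a cone, so it is then Du Bois everywhere. By Theorem \ref{thm:known}(2), (i) is thus equivalent to $\dim J_mS=(m+1)\dim S$ for all $m$. By Theorem \ref{thm:jets}, this is equivalent to (iii).

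Since $S(H_P,V_P)$ is a cone, Proposition \ref{prop:model} and Lemma \ref{lem:dim} show that $Z_P$ has dimension $\dim\hP$ at $(\lambda,0)$ if and only if $H_P$ has finitely many orbits on $V_P$.

Assume (iii), and let $P\supset\lambda(W_F)$. The Zariski closure of $\lambda(W_F)$ is linearly reductive, so it lies in a Levi factor of $P$. We may therefore write $P=P(\mu)$ with $\mu$ a cocharacter of $H_\lambda$. Then $H_P$ is a parabolic subgroup of $H_\lambda$. It contains a Borel subgroup, so it has finitely many orbits on $V_\lambda$, and on $V_P$. This gives (iv).

Assume (iv). Choose a regular cocharacter $\mu$ of $H_\lambda$ with non-negative weights on $V_\lambda$, as in the proof of Theorem \ref{thm:jets}. Then $P=P(\mu)$ contains $\lambda(W_F)$, so it is a parabolic subgroup of $\LG$. Here $H_P$ is a Borel subgroup of $H_\lambda$ and $V_P=V_\lambda$. This gives (iii).
\end{proof}

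\begin{proof}[Proof of Corollary \ref{cor:GL}]
Let $E_\sigma$ be the multiplicity space of an irreducible representation $\sigma$ in $\lambda$. Then $H_\lambda=\prod_\sigma\GL(E_\sigma)$ and $V_\lambda=\bigoplus_\sigma\Hom(E_\sigma,E_{\sigma\otimes\|\cdot\|})$. The twists $\sigma\otimes\|\cdot\|^i$ are pairwise non-isomorphic. Now apply Theorem \ref{thm:DB} and Lemma \ref{lem:quiver}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SN}]
The equivalence of (i) and (ii) follows from Proposition \ref{prop:model}, (S1) and Theorem \ref{thm:nodal}. For (iii), recall that
\[L\big(1,\Ad(\|\cdot\|^x\lambda,N)\big)^{-1}=\det\big(1-q^{-1}\Ad(q^x\lambda(\Phi))^{-1}\ \big|\ \hg^{I_F}\cap\ker\ad N\big).\]
Only the eigenspace of $\lambda(\Phi)$ for the eigenvalue $q^{-1}$ contributes a factor vanishing at $x=0$. That eigenspace is $\fg_{\lambda,-1}\cap\ker\ad N$, which is dual to $V_\lambda/[\Lie H_\lambda,N]$ under the Killing form. So near $x=0$ the determinant is a unit times $\prod_i(1-q^{\chi_i(x)})$, with $\chi_i$ as in Lemma \ref{lem:weights}. Its divisor is reduced near $0$ exactly when $N$ is nodal.
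\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The non-Du Bois locus and the non-seminormal locus of $Z_G$ are closed and stable under $\hG\times\Gm$. Every irreducible component of $Z_P$ is stable under $\hP\times\Gm$. By Lemma \ref{lem:spec} and Theorem \ref{thm:DB}, each of (a), (b), (c) is therefore equivalent to the sphericity of $\fg_\lambda$ for all semisimple $\lambda$. In the same way, Theorem \ref{thm:SN} shows that $X_G$ is seminormal if and only if all $\fg_\lambda$ are nodal. The groups with these properties are determined in Theorem \ref{thm:app}.

Finally, suppose that $Z_G$ is seminormal, and let $R$ be its local ring at a singular point of codimension one. As in the proof of Lemma \ref{lem:node}, the maximal ideal of $R$ is the Jacobson radical of the normalization and has colength two there. So $R$ is a node.
\end{proof}

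\subsection{Galois deformation rings}

\begin{proof}[Proof of Corollary \ref{cor:def}]
The ring $R[1/\ell]$ is excellent, so it suffices to treat its completion $B$ at a maximal ideal. We may enlarge the coefficient field $E$ by a finite extension. By \cite[\S3]{Kis} and \cite[\S\S2--3]{BG}, the associated Weil--Deligne representation then defines a formally smooth morphism from $\operatorname{Spf}B$ to the groupoid of $n$-dimensional Weil--Deligne representations. Choosing a basis is also formally smooth. Hence
\[B[[t_1,\dots,t_a]]\cong\widehat\CO_{Z,z}[[u_1,\dots,u_b]]\]
for some $a,b$, where $Z$ is the scheme $Z_{\GL_n}$ over $E$ and $z$ is a closed point. The scheme $Z_{\GL_n}$ is defined over $\QQ$, and it is seminormal over $\CC$ by Theorem \ref{thm:global}(2). By (S1), $B$ is seminormal.
\end{proof}

\appendix

\section{Spherical and nodal gradings}\label{app}

We use Definition \ref{def:props}. Our aim is the following statement.

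\begin{thm}\label{thm:app}
The algebra $\fg_\lambda$ is spherical for every semisimple parameter $\lambda$ if and only if $G$ is as in Theorem \ref{thm:global}(1)(d). It is nodal for every $\lambda$ if and only if $G$ is as in Theorem \ref{thm:global}(2).
\end{thm}

We deduce it in \S\S\ref{ss:pos}--\ref{ss:neg} from the next proposition, which is proved in \S\S\ref{ss:typeA}--\ref{ss:bad}. From here on, types without a reference to $G$ are types of complex Lie algebras.

\begin{prop}\label{prop:simple}\
\begin{enumerate}
\item Every grading of a simple Lie algebra of type $A_n$ with $n\le4$, or $B_2$, is spherical. Every other simple Lie algebra has a Levi subalgebra with a non-spherical grading.
\item Every grading of a simple Lie algebra of type $A_n$, $B_2$ or $B_3$ is nodal. Every other simple Lie algebra has a Levi subalgebra with a non-nodal grading.
\end{enumerate}
\end{prop}

A grading is described by the degrees of the simple roots, which we may take to be non-negative and which we list in Bourbaki's order. The spaces $\fg_0$ and $\fg_1$ lie in the Levi subalgebra whose simple roots are those of degree at most one. So we may always pass to that subalgebra.

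\subsection{Type $A$}\label{ss:typeA}
Up to a central torus that acts trivially, $(H,V)$ is a product of pairs
\[H=\prod_{i=1}^k\GL(E_i),\qquad V=\bigoplus_{i=1}^{k-1}\Hom(E_i,E_{i+1}),\qquad d_i=\dim E_i\ge1 .\]

\begin{lemma}\label{lem:quiver}\
\begin{enumerate}
\item Such a pair is spherical if and only if no consecutive entries of $(d_i)$ dominate $(2,3,2)$ or $(1,2,2,1)$.
\item Every $N\in V$ is nodal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\mathbb S_\nu$ for Schur functors. By Cauchy's formula,
\[\CC[V]=\bigoplus_{\nu_1,\dots,\nu_{k-1}}\ \bigotimes_{i=1}^k\big(\mathbb S_{\nu_i}E_i\otimes \mathbb S_{\nu_{i-1}}E_i^*\big),\qquad \nu_0=\nu_k=\emptyset .\]
Suppose that one of the two patterns occurs. Number its positions from $1$, and take all partitions outside it to be empty. For $(2,3,2)$ take $\nu_1=\nu_2=(2,1)$. The adjoint representation occurs twice in $\mathbb S_{(2,1)}E_2\otimes\mathbb S_{(2,1)}E_2^*$, because $d_2\ge3$. For $(1,2,2,1)$ take $\nu_1=\nu_3=(1)$. Each of the choices $\nu_2=(2)$ and $\nu_2=(1,1)$ contributes a copy of $E_1\otimes E_2\otimes E_3^*\otimes E_4^*$. In both cases $\CC[V]$ is not multiplicity free.

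Suppose that neither pattern occurs. If $d_i=1$ with $1<i<k$, then the image of $H$ in $\GL(V)$ is the product of the images for $(d_1,\dots,d_i)$ and $(d_i,\dots,d_k)$. So we may assume that all interior entries are at least two. Then $k\le3$, and the partitions are determined by the representations of $\GL(E_1)$ and $\GL(E_k)$. This settles $k\le2$. If $k=3$, then $d_2=2$, or $d_1=1$, or $d_3=1$. The product $\mathbb S_{\nu_2}E_2\otimes\mathbb S_{\nu_1}E_2^*$ is then multiplicity free, by the Clebsch--Gordan rule or by Pieri's rule.

(2) Regard $N$ as a representation of the linear quiver, and decompose it into interval modules $M_1,\dots,M_r$. Scaling the summands gives a maximal torus of $H_N$, with coordinates $x_1,\dots,x_r$. We have $V/[\fh,N]=\bigoplus_{a,b}\Ext^1(M_a,M_b)$, and the summand $(a,b)$ has weight $x_b-x_a$. For interval modules these groups have dimension at most one. By \eqref{eq:pos}, neither a zero weight nor two opposite weights can occur. So the weights are pairwise non-proportional.
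\end{proof}

The two patterns need total dimension at least seven and six. This proves the assertions of Proposition \ref{prop:simple} about type $A$.

\subsection{Types $B_2$ and $B_3$}
Proper Levi subalgebras have factors of type $A_1$, $A_2$ or $B_2$, so we only need nonzero gradings with degrees $0$ and $1$. In each case the centre of $H$ scales the irreducible summands of $V$ independently.

For $B_2$, the degrees $(1,0)$, $(0,1)$, $(1,1)$ give the standard module of $\SO_3$, the standard module of $\SL_2$, and a sum of two characters. With the scalings, these are spherical.

For $B_3$, the degrees $(1,0,0)$ and $(0,0,1)$ give the standard modules of $\SO_5$ and $\SL_3$. The degrees $(1,1,0)$ and $(0,1,1)$ give the sum of a character and the standard module of $\SO_3$ or $\SL_2$. The degrees $(1,1,1)$ give three characters, and $(1,0,1)$ gives the module of Lemma \ref{lem:quiver} for $(1,2,1)$. All of these are spherical, hence nodal by Corollary \ref{cor:sphnodal}.

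There remains $(0,1,0)$, where $H=\GL_2\times\SO_3$ and $V=\CC^2\otimes\CC^3$. This is \emph{not spherical}, since a Borel subgroup has dimension $5<6$. We check that it is nodal. Let the maximal torus have weights $a,b$ on a basis $e_1,e_2$ of $\CC^2$, and weights $c,0,-c$ on a basis $v_+,v_0,v_-$ of $\CC^3$. View $N$ as a map $(\CC^2)^*\to\CC^3$. Its orbit is determined by the isometry type of its image. If the image is a plane, then the orbit has codimension at most one and there is nothing to check. The other three orbits are as follows.
\[
\begin{array}{c|c|c|c}
N&\text{torus fixing }N&\text{basis of }V/[\fh,N]&\text{weights}\\ \hline
0&\text{all}&e_i\otimes v_j&a,\ a\pm c,\ b,\ b\pm c\\
e_1\otimes v_+&a=-c&e_1\otimes v_-,\ e_2\otimes v_0,\ e_2\otimes v_-&-2c,\ b,\ b-c\\
e_1\otimes v_0&a=0&e_2\otimes v_+,\ e_2\otimes v_-&b+c,\ b-c
\end{array}
\]
In each row the weights are pairwise non-proportional.

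\subsection{Four gradings that are not nodal}\label{ss:bad}
If $H_N$ has rank at most one and the orbit of $N$ has codimension at least two, then $N$ is not nodal. We give such an $N$ in four cases. Below, $E$ is a plane, $e\in E$ is nonzero, and $H$ is given up to isogeny.

\emph{Type $G_2$, degrees $(0,1)$.} Here $H=\GL(E)$ and $V=\Sym^3E$. Take $N=e^3$. Its orbit has dimension $2$, and $\dim V=4$. The stabilizer fixes $e$ up to a root of unity, so it has rank one.

\emph{Type $C_3$, degrees $(1,0,1)$.} Here $H=\Gm\times\GL(E)$ and $V=E^*\oplus\Sym^2E$, with $\Gm$ scaling $E^*$. Take $N=(\eta,e^2)$ with $\eta\ne0$ and $\eta(e)=0$. Such elements form a stable set of dimension $3$, and $\dim V=5$. The stabilizer embeds in $\GL(E)$ and fixes $e$ up to sign, so it has rank at most one.

\emph{Type $D_4$, degrees $(1,0,1,1)$.} Here $H=\Gm^3\times\SL(E)$ and $V=E^{\oplus3}$. Take $N=(e,e,e)$. Triples of proportional vectors form a set of dimension $4$, and $\dim V=6$. The stabilizer embeds in $\SL(E)$.

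\emph{Type $B_4$, degrees $(1,0,1,0)$.} Here $H=\Gm\times\GL(E)\times\SO_3$ and $V=E^*\oplus\Hom(E^*,\CC^3)$, with $\Gm$ scaling the first summand. Take $N=(\eta,f)$, where $f$ is injective with degenerate image and $f(\eta)$ spans the radical of that image. This imposes one condition on $f$ and then one on $\eta$, so the orbit has codimension at least two. The stabilizer embeds in $\SO_3$.

A simple Lie algebra that is not of type $A_n$, $B_2$ or $B_3$ has a Levi subalgebra of type $G_2$, $C_3$, $D_4$ or $B_4$. By Corollary \ref{cor:sphnodal}, these four gradings are not spherical either. This completes the proof of Proposition \ref{prop:simple}.

\subsection{Groups in the lists}\label{ss:pos}
Write $\fg_\lambda=\hg^A$ as in Lemma \ref{lem:A}. The simple factors of $G$ correspond to the $\Gamma$-orbits of simple ideals $\fs\subset\hg$, and these are also the $A$-orbits. Up to a central summand, $\hg^A$ is therefore the direct sum of the algebras $\fs^{A_\fs}$, one for each orbit, where $A_\fs$ is the stabilizer of $\fs$. If the factor of $G$ has type ${}^gX_n$, then $\fs$ has the type dual to $X_n$, and the image of $A_\fs$ in $\mathrm{Out}(\fs)$ has order $g$. We list the possible simple ideals of $\fs^{A_\fs}$.

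\emph{Factor of type ${}^1A_{n-1}$.} The group $A_\fs$ acts on $\lsl_n$ through a linearly reductive subgroup of $\mathrm{PGL}_n$. By Schur's lemma, applied to its preimage in $\GL_n$, the simple ideals are $\lsl_m$ with $m\le n$.

\emph{Factor of type ${}^2A_{n-1}$, $n\le5$.} Apply the previous case to the subgroup of index two that acts by inner automorphisms, and then take the fixed points of an involution. The simple ideals are among those of $\lsl_m$, $\lso_m$, $\lsp_m$ with $m\le5$. They have type $A_k$ with $k\le4$, or $B_2$.

\emph{Factor of type $C_2$, $C_3$ or ${}^2D_4$.} Here $\fs=\lso_n$ with $n=5,7,8$ respectively, and $A_\fs$ acts through $\mathrm{PO}_n$. (For $n=8$ we use the eight-dimensional representation fixed by the diagram involution.) Decompose $\CC^n$ into isotypic parts for the preimage in $\mathrm O_n$. This shows that $\fs^{A_\fs}$ is a product of algebras $\lso_m$ with $m\le n$, and $\lsp_m$ or $\lgl_m$ with $m\le n/2$. For $n=8$ the factor $\lso_8$ does not occur, because $A_\fs$ acts nontrivially. So the simple ideals have type $A_k$, $B_2$ or $B_3$. For $n=5$ they have type $A_1$ or $B_2$.

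By Proposition \ref{prop:simple}, this proves the ``if'' parts of Theorem \ref{thm:app}.

\subsection{Groups outside the lists}\label{ss:neg}

\begin{lemma}\label{lem:realize}
Let $\lambda_0$ be a semisimple parameter with finite image. Every grading of every Levi subalgebra $\fl$ of $\Lie H_{\lambda_0}$, with the centre in degree zero, occurs as $\fg_\lambda$ for some semisimple parameter $\lambda$.
\end{lemma}

\begin{proof}
Choose a maximal torus $T$ of $H_{\lambda_0}$ with $\Lie T\subset\fl_0$, and simple roots for which $\fl$ is standard. Choose $y\in X_*(T)\otimes\RR$ such that each simple root of $\fl$ takes its degree as value on $y$, and such that the values of the other simple roots, together with $1$, are linearly independent over $\QQ$. The roots that are integral on $y$ are then exactly those of $\fl$. Put $\lambda=\|\cdot\|^y\lambda_0$. By evaluating at a power of $\Phi$ in the kernel of $\lambda_0$, we see that $\ad y$ acts on $\fg_{\lambda,i}$ as $i$. It follows that $\lambda_0$ fixes $\fg_{\lambda,i}$. Hence $\fg_{\lambda,i}=\fl_i$.
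\end{proof}

Take $\lambda_0(w)=1\rtimes w$. For each simple factor of $G$, the algebra $\Lie H_{\lambda_0}$ has as a simple ideal the fixed algebra of the corresponding group of pinned automorphisms of $\fs$. For $g=1$ this is $\fs$ itself. For $g>1$ its type is given by the following table.
\[
\begin{array}{c|ccccc}
\text{factor of }G&{}^2A_{2k-1}&{}^2A_{2k}&{}^2D_n&{}^3D_4,\ {}^6D_4&{}^2E_6\\ \hline
\text{fixed algebra}&C_k&B_k&B_{n-1}&G_2&F_4
\end{array}
\]
Proposition \ref{prop:simple} and Lemma \ref{lem:realize} now give a non-spherical $\fg_\lambda$ whenever $G$ has a factor outside the list of Theorem \ref{thm:global}(1). They give a non-nodal $\fg_\lambda$ whenever $G$ has a factor outside the list of Theorem \ref{thm:global}(2), with the single exception of ${}^2A_6$. In that case we use a different $\lambda_0$.

Let the factor be defined over $F'$ and split by the quadratic extension $E/F'$. The pinned involution of $\SL_7$ is $\theta(g)=J\,{}^tg^{-1}J^{-1}$, with $J$ symmetric and antidiagonal. Put
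\[\mu(z)=\diag(z,z,z,z^{-6},z,z,z),\qquad d=\diag(1,1,1,-1,-1,-1,-1),\qquad j=d\rtimes\theta .\]
Then $j\mu(z)j^{-1}=\mu(z)^{-1}$ and $j^2=\mu(-1)$. So $\mu(\Gm)$ and $j$ generate a copy of the normalizer of a maximal torus of $\SL_2$.

Let $\chi$ be a character of $E^\times$ whose restriction to $F'^\times$ is the quadratic character of $E/F'$. It has finite order, because $E^\times/F'^\times$ is compact. The representation of $W_{F'}$ induced from $\chi$ has determinant one. It therefore defines a homomorphism to the above normalizer, and hence a parameter $W_{F'}\to\SL_7\rtimes\langle\theta\rangle$ with finite image.

This image contains $\mu(-1)$, whose fixed algebra is $\fs(\lgl_6\times\lgl_1)$. On that algebra $\mu(\Gm)$ acts trivially. The matrix $dJ$ is alternating on the six-dimensional block, so the fixed algebra of the whole image is $\lsp_6$. By Shapiro's lemma \cite[\S\S4--5]{Bor}, our parameter comes from a parameter of $W_F$ with finite image and with values in the simply connected cover of the derived group of $\hG$, extended by $\Gamma$. Let $\lambda_0$ be its image in $\LG$. Then $\Lie H_{\lambda_0}$ has a simple ideal of type $C_3$, and Lemma \ref{lem:realize} gives a non-nodal $\fg_\lambda$. This completes the proof of Theorem \ref{thm:app}. \qed

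\begin{thebibliography}{DHKM2}

\bibitem[AA]{AA} A. Aizenbud and N. Avni, \emph{Representation growth and rational singularities of the moduli space of local systems}, Invent. Math. 204 (2016).

\bibitem[BG]{BG} R. Bellovin and T. Gee, \emph{$G$-valued local deformation rings and global lifts}, Algebra Number Theory 13 (2019).

\bibitem[BR]{BR} C. Benson and G. Ratcliff, \emph{A classification of multiplicity free actions}, J. Algebra 181 (1996).

\bibitem[BCHN1]{BCHN1} D. Ben-Zvi, H. Chen, D. Helm and D. Nadler, \emph{Coherent Springer theory and the categorical Deligne--Langlands correspondence}, Invent. Math. 235 (2024).

\bibitem[BCHN2]{BCHN2} D. Ben-Zvi, H. Chen, D. Helm and D. Nadler, \emph{Between coherent and constructible local Langlands correspondences}, preprint (2023).

\bibitem[Bor]{Bor} A. Borel, \emph{Automorphic $L$-functions}, Proc. Sympos. Pure Math. 33, Part 2 (1979).

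\bibitem[Bri]{Bri} M. Brion, \emph{Quelques propri\'et\'es des espaces homog\`enes sph\'eriques}, Manuscripta Math. 55 (1986).

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[Bud]{Bud} N. Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, Int. Math. Res. Not. (2021).

\bibitem[CDMO]{CDMO} Q. Chen, B. Dirks, M. Musta\c t\u a and S. Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. 811 (2024).

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).

\bibitem[DHKM]{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Moduli of Langlands parameters}, J. Eur. Math. Soc. 27 (2025).

\bibitem[DHKM2]{DHKM2} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, \emph{Local Langlands in families: the banal case}, preprint (2024).

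\bibitem[Doh]{Doh} D. Doherty, \emph{Singularities of generic projection hypersurfaces}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Fun]{Fun} D. Funck, \emph{The geometry of the unipotent component of the moduli space of Weil--Deligne representations}, preprint (2023).

\bibitem[FSh]{FSh} D. Funck and J. Shotton, \emph{Singularities of Steinberg deformation rings}, preprint (2024).

\bibitem[GN]{GN} D. Gaitsgory and D. Nadler, \emph{Spherical varieties and Langlands duality}, Mosc. Math. J. 10 (2010).

\bibitem[GT]{GT} S. Greco and C. Traverso, \emph{On seminormal schemes}, Compositio Math. 40 (1980).

\bibitem[Hel]{Hel} E. Hellmann, \emph{On the derived category of the Iwahori--Hecke algebra}, Compos. Math. 159 (2023).

\bibitem[HSX]{HSX} D. Helm, M. Solleveld and Y. Xu, \emph{A generic categorical local Langlands correspondence for quasisplit reductive groups}, preprint (2026).

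\bibitem[Kas]{Kas} V. V. Kashin, \emph{Orbits of adjoint and coadjoint actions of Borel subgroups of semisimple algebraic groups}, in: Problems in group theory and homological algebra, Yaroslavl, 1990.

\bibitem[Kis]{Kis} M. Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008).

\bibitem[KSS]{KSS} S. Kov\'acs, K. Schwede and K. Smith, \emph{The canonical sheaf of Du Bois singularities}, Adv. Math. 224 (2010).

\bibitem[LV]{LV} D. Luna and Th. Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. 58 (1983).

\bibitem[Mus]{Mus} M. Musta\c t\u a, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002).

\bibitem[MP]{MP} M. Musta\c t\u a and M. Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi 10 (2022).

\bibitem[Sai]{Sai} M. Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000).

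\bibitem[Sho]{Sho} J. Shotton, \emph{Local deformation rings for $\GL_2$ and a Breuil--M\'ezard conjecture when $\ell\ne p$}, Algebra Number Theory 10 (2016).

\bibitem[Tra]{Tra} C. Traverso, \emph{Seminormality and Picard group}, Ann. Scuola Norm. Sup. Pisa 24 (1970).

\bibitem[Vin1]{Vin1} E. B. Vinberg, \emph{On the classification of the nilpotent elements of graded Lie algebras}, Soviet Math. Dokl. 16 (1975).

\bibitem[Vin2]{Vin2} E. B. Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. 20 (1986).

\bibitem[VK]{VK} E. B. Vinberg and B. N. Kimelfeld, \emph{Homogeneous domains on flag manifolds and spherical subgroups of semisimple Lie groups}, Funct. Anal. Appl. 12 (1978).

\bibitem[Vog]{Vog} D. A. Vogan, \emph{The local Langlands conjecture}, Contemp. Math. 145 (1993).

\bibitem[Zhu]{Zhu} X. Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

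\end{thebibliography}

\end{document}
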